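\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pmax}{{\mathbb P}_{\rm max}}
\newcommand{\MMpp}{{\sf MM}^{++}}
\newcommand{\MA}{{\sf MA}_{\omega_1}}
\newcommand{\NS}{{\sf NS}_{\omega_1}}
\newcommand{\HH}{{\cal H}}
\newcommand{\II}{{\cal I}}
\newcommand{\HC}{{\rm HC}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\pr}{{\rm p}}
\newcommand{\dg}{{\rm diag}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\done}[1]{\hfill $\square$ (#1)\par\bigskip}

\title{A short proof that Martin's Maximum${}^{++}$ implies\\ Woodin's axiom $(*)$}
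\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Asper\'o and Schindler that $\MMpp$ implies $(*)$.
It uses a forcing with Suslin sets, in the style of Gandy and Harrington. This forcing is
defined in one step and needs no side conditions, games, or diamond sequence.
\end{abstract}

\section{Introduction.}

By the work of G\"odel and Cohen, {\sf ZFC} leaves the size of the continuum open. Two of the
axioms proposed to fill this gap have received particular attention. Each expresses that
whatever could reasonably be added to $H_{\omega_2}$ is there already, and each implies
$2^{\aleph_0}=\aleph_2$.

\subsection{Two maximality principles.}

The first is Martin's Maximum, {\sf MM}, together with its strengthening $\MMpp$. These are
forcing axioms for the posets which preserve stationary subsets of $\omega_1$. Foreman, Magidor,
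and Shelah \cite{FMS} obtained them by iterated forcing from a supercompact cardinal. The second
is Woodin's axiom $(*)$, see \cite{Woodin}. It says that $L(\RR)$ satisfies determinacy and that
$L({\cal P}(\omega_1))$ is an extension of $L(\RR)$ by the forcing $\Pmax$.

The two axioms come from very different constructions, and for some twenty years it was not known
whether they are compatible. Asper\'o and Schindler \cite{AS} settled the matter.

\begin{theorem}\label{main} {\em \textbf{(Asper\'o--Schindler)}}
$\MMpp$ implies $(*)$.
\end{theorem}

\subsection{Earlier proofs.}

The difficulty is to find, for a given dense subset of $\Pmax$, a stationary set preserving
forcing which adds a suitable iteration of a member of that set. The forcing of \cite{AS}
descends from Jensen's ${\cal L}$-forcing \cite{Jensen} by way of \cite{CS} and \cite{DS}. Its
conditions are finite sets of sentences. They describe the iteration, and also a chain of
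countable elementary substructures, the side conditions. The forcing is the last of a recursively
defined sequence of $\omega_3$ forcings. Each side condition demands genericity for an earlier
member of the sequence, and a diamond sequence, added beforehand, anticipates the names for clubs.

Viale \cite{Viale} recast this construction in terms of consistency properties, Lau \cite{Lau}
placed it in a general framework, and Lietz \cite{Lietz} adapted it to variations of $\Pmax$.
Kasum and Veli\v{c}kovi\'c \cite{KV} gave a different proof. They isolate a property of
infinitary formulas, called AS-goodness, and show that a model of any such formula can be added
by a stationary set preserving forcing. Their conditions carry finite chains of virtual models
and are selected by a game. See also \cite{DBV} for a related use of games.

\subsection{Forcing with Suslin sets.}

We shall prove Theorem \ref{main} without side conditions. The object to be added is an
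$\omega$-sequence which we call a certificate. We force with
\begin{quote}
all $2^{\aleph_1}$-Suslin sets, coded in $V$, which contain a certificate once $2^{\aleph_1}$ is
collapsed to be countable.
\end{quote}
In \cite{AS}, a side condition serves to force a given $\delta<\omega_1$ to be a limit point of a
given club. Our observation is that this demand can be expressed by a single Suslin set, because
Suslin sets are closed under countable intersections and under unions of size $2^{\aleph_1}$. It
is thus a condition of the forcing we already have. One application of the
L\"owenheim--Skolem theorem then replaces the recursion and the diamond sequence. The formal
language and its term models also become unnecessary.

Much is owed to \cite{AS}: the reduction to a forcing problem, the idea of a certificate that
contains an iteration ending in $H_{\omega_2}^V$, the use of a filter generic for a small
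subforcing, and above all the method of lifting an iteration to $V$ and pulling a $\Sigma_1$
statement back. Lemmas \ref{lift} and \ref{pull} and Claim \ref{reflect} are versions of
arguments given there; the same method underlies AS-goodness in \cite{KV}. Lemma \ref{generic} is
the usual argument for Gandy--Harrington forcing, for which see \cite{HKL}. A Namba-style tree
forcing was used for a related problem in \cite{KLZ}. What is new, as far as we know, is the
forcing itself and the resulting proof of Lemma \ref{stationary}.

We quote four results, Facts \ref{fms}--\ref{bmm}. All of them predate \cite{AS} and are used
there too. Beyond these, we assume only familiarity with forcing, generic ultrapowers, and
Shoenfield absoluteness.

\section{Preliminaries.}

\begin{definition}
$\MMpp$ asserts the following. Given a forcing which preserves stationary subsets of $\omega_1$,
$\aleph_1$ many dense sets, and $\aleph_1$ many names for stationary subsets of $\omega_1$, some
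filter meets all the dense sets and evaluates each of the names as a stationary set.
\end{definition}

A {\em precondition} is a countable transitive structure $q=(N;\in,I,a)$ which satisfies
${\sf ZFC}^-$ in the language with $I$, satisfies $\MA$, and believes that
\begin{enumerate}
\item[(i)] $I$ is a proper normal ideal on $\omega_1$ containing the bounded sets, and
\item[(ii)] $a\subset\omega_1$, and $\omega_1=\omega_1^{L[a,z]}$ for some real $z$.
\end{enumerate}
We write $\omega_1^q$, $I^q$, $a^q$, and we let $q$ also stand for its universe. A subset of
$\omega_1^q$ in $q$ is {\em positive} if it is not in $I^q$. An ultrafilter consisting of positive
sets is {\em generic} if it meets every predense family of positive sets that belongs to $q$.
An {\em iteration of $q$ of length $\gamma$} is a system
$\langle q_\alpha,\sigma_{\alpha\beta}\colon\alpha\le\beta\le\gamma\rangle$ which starts with
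$q_0=q$, takes the ultrapower by a generic ultrafilter at each successor step, and takes direct
limits at limit steps. We call $q$ {\em iterable} if all its iterations of length at most
$\omega_1$ have well-founded models. Unless we say otherwise, the models of an iteration are
taken to be transitive. Two properties of iterations follow by induction on the length.
\begin{enumerate}
\item[(I.1)] The ordinals $\omega_1^{q_\alpha}$ form a continuous, strictly increasing sequence.
For $\alpha<\beta$, the map $\sigma_{\alpha\beta}$ has critical point $\omega_1^{q_\alpha}$ and
fixes $\HC^{q_\alpha}$ pointwise. The ultrafilter used at stage $\alpha$ consists of those $b$
with $\omega_1^{q_\alpha}\in\sigma_{\alpha,\alpha+1}(b)$.
\item[(I.2)] Every element of $q_\gamma$ has the form $\sigma_{0\gamma}(f)(\xi)$, where $f\in q$
and $\xi<\omega_1^{q_\gamma}$.
\end{enumerate}

\begin{definition}
For preconditions $p$ and $q$, let $q<p$ mean that $p\in\HC^q$ and $q$ contains an iteration
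$\II$ of $p$ of length $\omega_1^q$ whose last model $p^*$ satisfies $a^{p^*}=a^q$ and
$I^{p^*}=I^q\cap p^*$. The forcing $\Pmax$ is the set of iterable preconditions with this
order.\footnote{As in \cite{AS}, we do not require $I\in N$. If {\sf AD} holds in $L(\RR)$, then
the usual variants of the definition have a common dense part, so they yield the same axiom $(*)$.
Moreover no condition is then minimal, and we may take ``dense'' to mean that every condition has
a strict extension in the set. See \cite[Chapter 4]{Woodin}.}
\end{definition}

Note that $\omega_1^{p^*}=\omega_1^q$ here. Elementarity and (I.1) give:
\begin{enumerate}
\item[(I.3)] If $\II$ witnesses $q<p$ and $\langle q_\alpha,\sigma_{\alpha\beta}\rangle$ is an
iteration of $q$, then $\sigma_{0\alpha}(\II)$ witnesses $q_\alpha<p$, and it is an initial
segment of $\sigma_{0\beta}(\II)$ for $\beta\ge\alpha$.
\end{enumerate}

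\begin{definition}
$(*)$ asserts that $L(\RR)\models{\sf AD}$ and that ${\cal P}(\omega_1)\subset L(\RR)[g]$ for some
filter $g\subset\Pmax$ which is generic over $L(\RR)$.
\end{definition}

\begin{convention}\label{conv}
From now on $\omega_1$ means $\omega_1^V$, even when we work in a generic extension. Fix
$A\subset\omega_1$ with $\omega_1^{L[A]}=\omega_1$, and put
$$H=H_{\omega_2}^V,\qquad \HH=(H;\in,\NS^V,A).$$
An iteration with last model $q^*$ is an {\em $A$-iteration} if $a^{q^*}=A\cap\omega_1^{q^*}$. It
is {\em correct} if it has length $\omega_1$ and $I^{q^*}=\NS\cap q^*$. Let $g_A$ be the set of
those $q\in\Pmax$ which have a correct $A$-iteration.
\end{convention}

By (I.1), initial segments of $A$-iterations are $A$-iterations. The next two lemmas are due to
Woodin, cf.\ \cite[Chapters 3 and 4]{Woodin}. We prove them because we need them in generic
extensions of $V$, and without assuming iterability.

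\begin{lemma}\label{unique}
Of any two $A$-iterations of a precondition $q$, one is an initial segment of the other.
\end{lemma}

{\sc Proof.} Let $z\in q$ be a real as in (ii). Let $s_\xi\subset\omega$ be the set of codes for
the finite initial segments of the $\xi$-th real of $L[A,z]$, if there is such a real. These sets
are almost disjoint. If $q'$ occurs on an $A$-iteration of $q$ and $\delta=\omega_1^{q'}$, then
$L_\delta[a^{q'},z]=L_\delta[A,z]$. So $\langle s_\xi\colon\xi<\delta\rangle$ is definable in $q'$
from $a^{q'}$ and $z$, by a formula which does not depend on $q'$.

Suppose that the two iterations agree up to and including $q_\alpha$, and that both go on. Let
$\delta=\omega_1^{q_\alpha}$ and $b\in{\cal P}(\delta)\cap q_\alpha$. Almost disjoint coding in
$q_\alpha$ gives $y\subset\omega$ in $q_\alpha$ with
$b=\{\xi<\delta\colon y\cap s_\xi\mbox{ is infinite}\}$. In either iteration, then,
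$\delta\in\sigma_{\alpha,\alpha+1}(b)$ iff $y\cap s_\delta$ is infinite. Hence both use the same
ultrafilter at stage $\alpha$. Limit stages leave no choice. \done{Lemma \ref{unique}}

\begin{lemma}\label{hull}
Assume $\MA$. In a generic extension of $V$, let $X\prec\HH$ be countable, and suppose that
$H=\{f(\xi)\colon f\in X,\ \xi<\omega_1\}$. Then the transitive collapse $p$ of $X$ has an
$A$-iteration whose last model is $\HH$ and whose iteration map has range $X$.
\end{lemma}

{\sc Proof.} We build a continuous chain of structures $X_\alpha\prec\HH$, starting with $X_0=X$.
The set $\delta_\alpha=X_\alpha\cap\omega_1$ is an ordinal. As long as $\delta_\alpha<\omega_1$,
put
$$X_{\alpha+1}=\{f(\delta_\alpha)\colon f\in X_\alpha,\ {\rm dom}(f)=\omega_1\}.$$
By \L o\'s's theorem, $X_\alpha\prec X_{\alpha+1}\prec\HH$, and $X_{\alpha+1}$ is isomorphic to
the ultrapower of $X_\alpha$ by $\{b\in{\cal P}(\omega_1)\cap X_\alpha\colon\delta_\alpha\in b\}$.

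This ultrafilter is generic. It contains every club in $X_\alpha$, so it consists of stationary
sets. A predense family of stationary sets which lies in $X_\alpha$ has an enumeration in
$X_\alpha$ of length $\omega_1$, and the diagonal union of the enumeration contains a club from
$X_\alpha$. So $\delta_\alpha$ lies in a member of the family with index below $\delta_\alpha$,
and that member is in $X_\alpha$.

The collapses of the $X_\alpha$ therefore form an $A$-iteration of $p$. The $\delta_\alpha$
increase, so we reach $\gamma$ with $\omega_1\subset X_\gamma$. Then $X_\gamma=H$ by hypothesis.
\done{Lemma \ref{hull}}

We turn to the quoted results. The first is from \cite{FMS}.

\begin{fact}\label{fms} {\em \textbf{(Foreman--Magidor--Shelah)}}
{\sf MM} implies $\MA$, the saturation of $\NS$, and $2^{\aleph_1}=\aleph_2$.
\end{fact}

\begin{fact}\label{lifting} {\em \textbf{(Woodin)}}
Assume that $\NS$ is saturated. In any generic extension of $V$, all iterations of $\HH$ have
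well-founded models. If $\pi\colon\HH\to\HH^*$ is the map of such an iteration, then in that
extension there is an elementary embedding $j\colon V\to M$, with $M$ a transitive class, such
that $j\rest H=\pi$ and $j(\HH)=\HH^*$.
\end{fact}

See \cite[Lemmas 3.8 and 3.10]{Woodin} or \cite[Lemmas 1.5 and 1.6]{Larson}. The point is that
$H$ contains all maximal antichains of stationary sets and all functions from $\omega_1$ to $H$,
so that the given ultrafilters also define an iteration of $V$.

A set $D\subset\RR$ is {\em universally Baire} \cite{FMW} if there are trees $T$ and $T'$ with
$D=\pr[T]$ whose projections are complementary in every generic extension. We then write $D^*$ for
$\pr[T]$ as computed in the extension at hand. Let us call $D$ {\em stable} if it is universally
Baire and
$$(\HC;\in,D)\prec(\HC^{V[G]};\in,D^*)$$
for all generic extensions $V[G]$.

\begin{fact}\label{steel} {\em \textbf{(Steel)}}
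{\sf PFA}, and hence {\sf MM}, implies that {\sf AD} holds in $L(\RR)$ and that every set of reals
in $L(\RR)$ is stable.
\end{fact}

This comes from \cite{Steel}, whose proof shows that $V$ is closed under
$X\mapsto M_\omega^\#(X)$. For the passage from there to stability see
\cite[Section 3]{Schindler}. The last fact is the bounded form of $\MMpp$, see
\cite[Section 10.3]{Woodin}.

\begin{fact}\label{bmm} {\em \textbf{(Woodin)}}
Assume $\MMpp$. If $D$ is universally Baire and $\PP$ preserves stationary subsets of $\omega_1$,
then $(H_{\omega_2};\in,\NS,D)^V\prec_{\Sigma_1}(H_{\omega_2};\in,\NS,D^*)^{V^\PP}$.
\end{fact}

A {\em code} for a precondition $q$ is the elementary diagram of $q$ with respect to some
enumeration $\langle y_n\colon n<\omega\rangle$ of its universe, viewed as a real. We identify a
subset of $\Pmax$ with the set of all codes for its members. By Fact \ref{steel}, the next theorem
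implies Theorem \ref{main}.

\begin{theorem}\label{general}
Assume $\MMpp$. Then $g_A$ is a filter which meets every stable dense subset of $\Pmax$, and
${\cal P}(\omega_1)\subset L(\RR)[g_A]$.
\end{theorem}

All members of a productive pointclass, in the sense of \cite{AS}, are stable. So this also covers
the version for larger pointclasses, \cite[Theorem 2.12]{AS}. The work lies in the following
lemma, which corresponds to \cite[Lemma 2.14]{AS}. Under {\sf MM} its forcing has size at most
$2^{\aleph_2}$, the same bound as there.

\begin{lemma}\label{mainlemma}
Assume $\MA$ and that $\NS$ is saturated. Let $D\subset\Pmax$ be stable and dense, and let
$\kappa=2^{\aleph_1}$. There is a forcing $\PP$ of size at most $2^\kappa$ which preserves
stationary subsets of $\omega_1$ and forces the following: some $q\in D^*$ has an $A$-iteration
which is correct in $V^\PP$ and whose last model includes $H$.
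\end{lemma}

{\sc Proof} of Theorem \ref{general} from Lemma \ref{mainlemma}. The lemma applies by Fact
\ref{fms}. Let $D$ be stable and dense, and let $B\in H$. Consider the statement
\begin{equation}\label{capture}
\mbox{some $q\in D$ has a correct $A$-iteration whose last model contains $B$.}
\end{equation}
It is $\Sigma_1$ over $(H_{\omega_2};\in,\NS,D)$ in the parameters $\omega_1$, $A$, and $B$. It
holds in $V^\PP$, so by Fact \ref{bmm} it holds in $V$. In particular $g_A$ meets $D$. By Fact
\ref{steel} we may also use (\ref{capture}) with $D=\Pmax$.

Let $q\in g_A$, with correct $A$-iteration $\langle q_\alpha,\sigma_{\alpha\beta}\rangle$. The
tails of this iteration show that $q_\alpha\in g_A$ for all $\alpha<\omega_1$. If $\II$ witnesses
$q<p$, then $\sigma_{0\omega_1}(\II)$ is a correct $A$-iteration of $p$. So $g_A$ is closed
upwards.

Now let $p,p'\in g_A$. Let $B$ consist of their correct $A$-iterations, together with enumerations
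of $p$ and $p'$ of length $\omega$. Take $q$ as in (\ref{capture}), and take $\alpha<\omega_1$
with $B\in\ran(\sigma_{\alpha\omega_1})$. By elementarity and (I.1), the preimages of the two
iterations witness $q_\alpha<p$ and $q_\alpha<p'$. So $g_A$ is a filter.

Finally, $A=\bigcup\{a^q\colon q\in g_A\}$ belongs to $L(\RR)[g_A]$. Let $q\in g_A$. The countable
$A$-iterations of $q$ are in $L(\RR)$, and by Lemma \ref{unique} they are just the proper initial
segments of its correct $A$-iteration. That iteration therefore belongs to $L(\RR)[g_A]$, and
(\ref{capture}) yields $H\subset L(\RR)[g_A]$. \done{Theorem \ref{general}}

Here is the plan for Lemma \ref{mainlemma}. A certificate will specify a condition $q\in D^*$
whose $A$-iteration absorbs $\HH$. The set of certificates is an intersection of Suslin sets, and
so forcing with Suslin sets adds a certificate. We must then show that every positive set $S$ of
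the last model meets every club $\dot C$ of the extension.

To this end we choose $\kappa$ many conditions which decide enough about $\dot C$. Let $U_\eta$ be
the union of those among them which force $\eta\in\dot C$. After collapsing $\kappa$, we find a
certificate which lies in $U_\eta$ for unboundedly many $\eta<\omega_1$. We prolong its iteration
so that $\omega_1$ enters the image of $S$, lift to an embedding of $V$, and pull back. This gives
$\delta<\omega_1$ and a certificate which has $\delta\in S$ and lies in
$$\bigcap_{\zeta<\delta}\ \bigcup_{\zeta<\eta<\delta}U_\eta .$$
The displayed set is again Suslin. It is therefore a condition, and it forces $\delta\in\dot C$.

\section{The forcing.}

Throughout this section the hypotheses of Lemma \ref{mainlemma} are in force, and
$\kappa=2^{\aleph_1}=|H|$. Let $W$ be a generic extension of $V$ by $\Col(\omega,\kappa)$. As the
collapse is homogeneous, $V$ can tell which statements about its members hold in $W$.

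By Fact \ref{lifting}, $\HH$ is a $\Pmax$ condition in $W$. By stability, $D^*$ consists of codes
for $\Pmax$ conditions in every generic extension, and it is dense there. So in $W$ the tree for
$D$ has a branch whose first coordinate codes a condition below $\HH$. Since the collapse has size
$\kappa$, this branch runs through a subtree of size at most $\kappa$ which lies in $V$.
Relabelling the subtree, we obtain a tree $T\in V$ on $\omega\times\kappa$ such that
\begin{enumerate}
\item[(T.1)] in every generic extension, $\pr[T]\subset D^*$, so that each $r\in\pr[T]$ codes a
$\Pmax$ condition, and
\item[(T.2)] in $W$, some $r\in\pr[T]$ codes a condition $q<\HH$.
\end{enumerate}

\subsection{Certificates and conditions.}

Let $Z=\omega\times H$. We regard $x\in{}^\omega Z$ as a pair $(r,e)$ with $r\in{}^\omega\omega$
and $e\in{}^\omega H$.

\begin{definition}\label{cert}
In a generic extension of $V$, we call $x=(r,e)$ a {\em certificate} if
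\begin{enumerate}
\item[(C.1)] $r\in\pr[T]$, and $r$ codes a precondition $q$,
\item[(C.2)] $q$ has an $A$-iteration
$\langle q_\alpha,\sigma_{\alpha\beta}\colon\alpha\le\beta\le\omega_1\rangle$ with
$\omega_1^{q_{\omega_1}}=\omega_1$,
\item[(C.3)] $X=\ran(e)\prec\HH$, and $q<p$, where $p$ is the transitive collapse of $X$, and
\item[(C.4)] $H=\{f(\xi)\colon f\in X,\ \xi<\omega_1\}$.
\end{enumerate}
\end{definition}

This is a $\Sigma_1$ property of $x$ in the parameters $\HH$ and $T$, as $\omega_1$ and $A$ can be
read off from $\HH$. The iteration in (C.2) is unique by Lemma \ref{unique}. We call it the
iteration of $x$.

We need labels for the positive sets. Let $r$ code $q$ via $\langle y_n\colon n<\omega\rangle$,
let $\sigma\colon q\to q^*$ be an iteration map, and let $n<\omega$ and $\xi<\omega_1^{q^*}$. Put
$$S(\sigma,n,\xi)=\begin{cases}
\sigma(y_n)(\xi)&\mbox{if this is defined and is a positive set of $q^*$,}\\
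\omega_1^{q^*}&\mbox{otherwise.}\end{cases}$$
If $\sigma'$ is the map of an iteration of $q^*$, then
$\sigma'(S(\sigma,n,\xi))=S(\sigma'\circ\sigma,n,\xi)$. For a certificate $x$, write
$S^x_{n,\xi}=S(\sigma_{0\omega_1},n,\xi)$. By (I.2), the sets $S^x_{n,\xi}$ with $n<\omega$ and
$\xi<\omega_1$ are exactly the positive sets of $q_{\omega_1}$.

From here on, a {\em tree} is a tree on $Z\times\kappa$ which belongs to $V$. A {\em Suslin set}
is the projection $\pr[U]\subset{}^\omega Z$ of a tree $U$, computed in whichever generic
extension we are considering.

\begin{definition}
$\PP$ is the set of all trees $U$ such that, in $W$, $\pr[U]$ contains a certificate. We let
$U\le U'$ if, in $W$, every certificate in $\pr[U]$ belongs to $\pr[U']$.
\end{definition}

By homogeneity this preorder is in $V$. Clearly $|\PP|\le2^\kappa$.

\subsection{Basic properties.}

Every cylinder $\{x\colon x\rest m=s\}$ is Suslin. For families of trees which lie in $V$, the
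Suslin sets are closed under unions of size $\kappa$ and under intersections which are countable
in $V$. For a union, the second coordinate of a branch also names a tree of the family. For an
intersection, it interleaves countably many witnesses. The resulting trees work in all generic
extensions. In particular:
\begin{enumerate}
\item[($\dagger$)] Let $U\in\PP$, and let ${\cal A}\in V$ be a set of trees. Suppose that in $W$
each certificate in $\pr[U]$ lies in $\pr[U']$ for some $U'\in{\cal A}$. Then ${\cal A}\cap\PP$ is
predense below $U$.
\end{enumerate}
Indeed, the projection of any $U''\le U$ shares a certificate with that of some $U'\in{\cal A}$,
and a tree for $\pr[U'']\cap\pr[U']$ is a common extension.

\begin{lemma}\label{suslin}
There are, in $V$, a set ${\cal R}$ of at most $\kappa$ trees and a family of trees
$R_{n,\xi,\delta}$, for $n<\omega$ and $\xi,\delta<\omega_1$, such that in every generic extension
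\begin{enumerate}
\item[(a)] $x$ is a certificate iff $x\in\pr[R]$ for all $R\in{\cal R}$, and
\item[(b)] if $x$ is a certificate, then $\delta\in S^x_{n,\xi}$ iff $x\in\pr[R_{n,\xi,\delta}]$.
\end{enumerate}
\end{lemma}

{\sc Proof.} Let $\dg(e)$ be the real which records the formulas true in $\HH$ of
$e(0),e(1),\ldots$\,. Number the formulas so that $\dg(e)\rest m$ depends only on $e\rest m$. If
$\Phi$ is $\Sigma^1_1$ in a real from $V$, then $\{(r,e)\colon\Phi(r,\dg(e))\}$ is Suslin:
substitute $\dg(e)\rest m$ into the usual tree for $\Phi$.

(a) By (T.1), clause (C.1) defines a Suslin set. In treating the other clauses we may assume
(C.1), so that $q$ is iterable.

Clause (C.4) makes one demand for each $y\in H$, namely that some $e(m)$ be a function which takes
the value $y$ at an ordinal below $\omega_1$. Each demand defines a union of at most $\kappa$
cylinders.

Clause (C.3) is a $\Sigma^1_1$ property of $(r,\dg(e))$. It says that $\dg(e)$ passes the
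Tarski--Vaught test, and that the structure it describes is isomorphic to some $p\in q$ for which
$q$ satisfies the first order statement expressing $q<p$.

As for (C.2), let $\alpha,\gamma<\omega_1$, and let $\Phi_{\alpha,\gamma}(r)$ say:
\begin{quote}
$q$ has an iteration of length $\alpha$, not required to be well-founded, such that the structure
$(\omega_1;\in,a)$ of its last model is isomorphic to $(\gamma;\in,A\cap\gamma)$.
\end{quote}
This is $\Sigma^1_1$ in any real of $V$ which codes $\alpha$, $\gamma$, and $A\cap\gamma$. As $q$
is iterable, it simply says that $q$ has an $A$-iteration of length $\alpha$ with
$\omega_1^{q_\alpha}=\gamma$. For each $\alpha<\omega_1$, the set
$E_\alpha=\{x\colon\exists\gamma<\omega_1\ \Phi_{\alpha,\gamma}(r)\}$ is Suslin. Clause (C.2)
implies that $x\in E_\alpha$ for all $\alpha<\omega_1$. Conversely, if $x$ is in every $E_\alpha$,
then the witnessing iterations cohere by Lemma \ref{unique}. Their direct limit is well-founded
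because $q$ is iterable. Since $\alpha\le\omega_1^{q_\alpha}<\omega_1$ for all $\alpha<\omega_1$,
this gives (C.2).

(b) Add to $\Phi_{\alpha,\gamma}$ the demand that $\delta\in S(\sigma_{0\alpha},n,\xi)$, where
$\delta$ and $\xi$ are located in the last model by the isomorphism. The statement remains
$\Sigma^1_1$. Let $R_{n,\xi,\delta}$ be a tree for the union of the resulting sets over all
$\alpha,\gamma<\omega_1$ with $\gamma>\delta,\xi$. For a certificate $x$, any witnessing iteration
is an initial segment of the iteration of $x$, and
$S(\sigma_{0\alpha},n,\xi)=S^x_{n,\xi}\cap\gamma$. This proves (b). \done{Lemma \ref{suslin}}

Fix a large regular $\theta$. Call $Y\prec H_\theta$, $Y\in V$, {\em adequate} if
$\kappa\cup\{\kappa,(\PP,\le),{\cal R}\}\subset Y$. Every member of $Y$ of size at most $\kappa$
is then a subset of $Y$. We allow $Y=H_\theta$, so the next lemma applies in particular to filters
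which are generic over $V$.

\begin{lemma}\label{generic}
Let $Y$ be adequate. In a generic extension of $V$, let $g$ be a filter on $\PP\cap Y$ which meets
every dense subset of $\PP$ belonging to $Y$. Then there is a certificate $x_g$ such that
$x_g\in\pr[U]$ for all $U\in g$.
\end{lemma}

{\sc Proof.} Let $U\in g$. For a node $u\in U$, let $U|u$ be the tree of all nodes of $U$ which
are comparable with $u$. Then $\pr[U|u]$ is the union of the sets $\pr[U|v]$, where $v$ ranges
over the immediate successors of $u$ in $U$. This family of trees is an element and a subset of
$Y$. So by ($\dagger$), if $U|u\in g$, then $U|v\in g$ for some such $v$. Starting at the root, we
obtain a branch $(x,b)$ of $U$ with $U|(x\rest m,b\rest m)\in g$ for all $m$.

Let $(x',b')$ be obtained in the same way from $U'\in g$. The conditions $U|(x\rest m,b\rest m)$
and $U'|(x'\rest m,b'\rest m)$ are compatible, so $x\rest m=x'\rest m$ for all $m$. Hence a single
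$x_g$ lies in $\pr[U]$ for all $U\in g$. Each $R\in{\cal R}$ belongs to $Y$ and is above every
condition, so ${\cal R}\subset g$. By Lemma \ref{suslin}(a), $x_g$ is a certificate.
\done{Lemma \ref{generic}}

\begin{lemma}\label{absorb}
Let $x$ be a certificate, with the notation of Definition \ref{cert}, and let $\II$ witness $q<p$.
Then $\sigma_{0\omega_1}(\II)$ has last model $\HH$, and its iteration map has range $X$. In
particular, $H\subset q_{\omega_1}$ and $I^{q_{\omega_1}}\cap H=\NS^V$.
\end{lemma}

{\sc Proof.} By (I.3), $\sigma_{0\omega_1}(\II)$ is an $A$-iteration of $p$. Lemma \ref{hull}
provides another one, which ends in $\HH$. Both last models have $\omega_1$ as their first
uncountable cardinal, so neither iteration is a proper initial segment of the other. By Lemma
\ref{unique} they are equal. The last sentence follows from (I.3). \done{Lemma \ref{absorb}}

Let $\Omega$ be the first uncountable cardinal of $W$. The next two lemmas are our means of
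producing certificates.

\begin{lemma}\label{lift}
Work in $W$. Let $r\in\pr[T]$ code $q$, let $\II$ witness $q<p$, and let
$\langle q_\alpha,\sigma_{\alpha\beta}\colon\alpha\le\beta\le\Omega\rangle$ be an iteration of
$q$. Write
$$\sigma_{0\Omega}(\II)=\langle p_\alpha,\pi_{\alpha\beta}\colon\alpha\le\beta\le\Omega\rangle.$$
Suppose that $p_\gamma=\HH$ for some $\gamma<\Omega$, and that $e$ enumerates
$\ran(\pi_{0\gamma})$. Then there is an elementary $j\colon V\to M$, with $M$ transitive, with
critical point $\omega_1$, and with $j(\omega_1)=\Omega$, such that $(r,j\circ e)$ satisfies
Definition \ref{cert} for the parameters $j(\HH)$ and $j(T)$. The given iteration of $q$ witnesses
{\em (C.2)}.
\end{lemma}

{\sc Proof.} Apply Fact \ref{lifting} to $\pi_{\gamma\Omega}$. We get $j\colon V\to M$ with
$j\rest H=\pi_{\gamma\Omega}$ and $j(\HH)=p_\Omega$. If $(r,b)$ is a branch of $T$, then
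$(r,j\circ b)$ is a branch of $j(T)$, and this gives (C.1). By (I.3),
$$j(\omega_1)=\omega_1^{p_\Omega}=\omega_1^{q_\Omega}=\Omega\qquad\mbox{and}\qquad
j(A)=a^{p_\Omega}=a^{q_\Omega},$$
which gives (C.2). The range of $j\circ e$ is $\ran(\pi_{0\Omega})$. This is an elementary
substructure of $j(\HH)$ with transitive collapse $p$, so (C.3) holds. Finally, (C.4) is (I.2) for
the iteration of $p$. \done{Lemma \ref{lift}}

\begin{lemma}\label{pull}
In $W$, let $j\colon V\to M$ be elementary, with $M$ a transitive class. Let $\varphi$ be
$\Sigma_1$, and let $z\in H_{\kappa^+}^V$. If $W\models\varphi(j(z),\delta)$ for some
$\delta<j(\omega_1)$, then $W\models\varphi(z,\delta)$ for some $\delta<\omega_1$.
\end{lemma}

{\sc Proof.} Let $h$ be $\Col(\omega,j(\kappa))$-generic over $W$, and hence over $M$. The
statement $\varphi(j(z),\delta)$ remains true in $W[h]$, and its parameters are hereditarily
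countable in $M[h]$. By Shoenfield absoluteness it is true in $M[h]$. By homogeneity, $M$
satisfies that for some $\delta<j(\omega_1)$ the trivial condition of $\Col(\omega,j(\kappa))$
forces $\varphi(j(z),\delta)$. Now use the elementarity of $j$. \done{Lemma \ref{pull}}

\begin{corollary}\label{nonempty}
$W$ contains a certificate. Hence $\PP\ne\emptyset$.
\end{corollary}

{\sc Proof.} Take $r$ and $q$ as in (T.2), and iterate $q$ in any way for $\Omega$ steps. Lemma
\ref{lift} applies with $p=\HH$, $\gamma=0$, and any enumeration $e$ of $H$. So $W$ contains a
certificate for the parameters $j(\HH)$ and $j(T)$. By Lemma \ref{pull}, it contains one for $\HH$
and $T$. \done{Corollary \ref{nonempty}}

\subsection{Positive sets become stationary.}

\begin{lemma}\label{stationary}
Let $G$ be $\PP$-generic over $V$, let $n<\omega$, and let $\xi<\omega_1$. In $V[G]$, every
unbounded subset of $\omega_1$ has a limit point in $S^{x_G}_{n,\xi}$.
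\end{lemma}

{\sc Proof} of Lemma \ref{mainlemma} from Lemma \ref{stationary}. Work in $V[G]$, and let
$\langle q_\alpha,\sigma_{\alpha\beta}\rangle$ be the iteration of $x_G$. By (T.1), $q_0\in D^*$.
Lemma \ref{stationary} shows that no unbounded subset of $\omega_1$ has order type $\omega$, so
$\omega_1$ is preserved. It then shows that every positive set of $q_{\omega_1}$ is stationary.

On the other hand, any member of $I^{q_{\omega_1}}$ is $\sigma_{\alpha\omega_1}(b)$ for some
$\alpha<\omega_1$ and $b\in I^{q_\alpha}$. By (I.1) it is disjoint from the club
$\{\omega_1^{q_\beta}\colon\alpha\le\beta<\omega_1\}$. So the iteration is correct in $V[G]$.

By Lemma \ref{absorb}, $H\subset q_{\omega_1}$, and every stationary subset of $\omega_1$ from $V$
is a positive set of $q_{\omega_1}$. Such a set thus remains stationary in $V[G]$.
\done{Lemma \ref{mainlemma}}

{\sc Proof} of Lemma \ref{stationary}. Let $\dot C$ be a name for an unbounded subset of
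$\omega_1$, and let $U\in\PP$. We shall find $U^*\le U$ and $\delta<\omega_1$ such that $U^*$
forces $\delta$ to be a limit point of $\dot C$ lying in $S^{x_{\dot G}}_{n,\xi}$.

For $\zeta<\omega_1$, the set
$$D_\zeta=\{U'\in\PP\colon U'\Vdash\check\eta\in\dot C\mbox{ for some }\eta>\zeta\}$$
is dense. Choose an adequate $Y$ of size $\kappa$ which contains $U$ and all the $D_\zeta$. For
$\eta<\omega_1$, put
$${\cal A}_\eta=\{U'\in\PP\cap Y\colon U'\Vdash\check\eta\in\dot C\}.$$
Since $|{\cal A}_\eta|\le\kappa$, there is in $V$ a sequence of trees
$\vec U=\langle U_\eta\colon\eta<\omega_1\rangle$ with
$$\pr[U_\eta]=\bigcup\{\pr[U']\colon U'\in{\cal A}_\eta\}.$$

\begin{claim}\label{reflect}
There are $\delta<\omega_1$ and a certificate $x'\in W$ such that $x'\in\pr[U]$,
$\delta\in S^{x'}_{n,\xi}$, and $\delta$ is a limit point of $\{\eta\colon x'\in\pr[U_\eta]\}$.
\end{claim}

{\sc Proof} of Claim \ref{reflect}. Work in $W$, where $Y$ is countable. Choose a filter $g$ on
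$\PP\cap Y$ which contains $U$ and meets every dense set belonging to $Y$. Let $x=(r,e)$ be the
certificate $x_g$ given by Lemma \ref{generic}. Then $x\in\pr[U]$. As $g$ meets every $D_\zeta$,
we have $x\in\pr[U_\eta]$ for unboundedly many $\eta<\omega_1$.

The last model $q_{\omega_1}$ of the iteration of $x$ is countable in $W$, and $S^x_{n,\xi}$ is
one of its positive sets. Since $q$ is iterable, we can extend the iteration to one of length
$\Omega$ whose ultrafilter at stage $\omega_1$ contains $S^x_{n,\xi}$. By Lemma \ref{absorb} and
(I.3), the hypotheses of Lemma \ref{lift} hold with $\gamma=\omega_1$. Let $j\colon V\to M$ be as
in that lemma. Then $j\circ x=(r,j\circ e)$ is a certificate for $j(\HH)$ and $j(T)$, and it has
the following properties.
\begin{enumerate}
\item[(a)] $j\circ x\in\pr[j(U)]$. For if $(x,b)$ is a branch of $U$, then $(j\circ x,j\circ b)$
is a branch of $j(U)$.
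\item[(b)] $\omega_1\in\sigma_{\omega_1\Omega}(S^x_{n,\xi})=S(\sigma_{0\Omega},n,\xi)
=S^{j\circ x}_{n,\xi}$, by the choice of the ultrafilter at stage $\omega_1$.
\item[(c)] $\omega_1$ is a limit point of $\{\eta\colon j\circ x\in\pr[j(\vec U)_\eta]\}$. For if
$\eta<\omega_1$ and $x\in\pr[U_\eta]$, then $j\circ x\in\pr[j(U_\eta)]$ as in (a), and
$j(U_\eta)=j(\vec U)_\eta$.
\end{enumerate}
The existence of an $x'$ as in the claim is a $\Sigma_1$ statement $\varphi(z,\delta)$, where
$z=(\HH,T,U,\vec U,n,\xi)\in H_{\kappa^+}^V$. As $j$ fixes $n$ and $\xi$, we have just shown that
$W\models\varphi(j(z),\omega_1)$. Since $\omega_1<j(\omega_1)$, Lemma \ref{pull} finishes the
proof. \done{Claim \ref{reflect}}

Fix such a $\delta$. It is countable in $V$, so there is a tree $U^*$ with
$$\pr[U^*]=\pr[U]\cap\pr[R_{n,\xi,\delta}]\cap
\bigcap_{\zeta<\delta}\ \bigcup_{\zeta<\eta<\delta}\pr[U_\eta].$$
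By the claim and Lemma \ref{suslin}(b), $x'\in\pr[U^*]$. So $U^*$ is a condition, and $U^*\le U$.
As $U^*\le R_{n,\xi,\delta}$, Lemmas \ref{generic} and \ref{suslin}(b) show that $U^*$ forces
$\delta\in S^{x_{\dot G}}_{n,\xi}$. For every $\zeta<\delta$, the set
$\bigcup_{\zeta<\eta<\delta}{\cal A}_\eta$ is predense below $U^*$ by ($\dagger$), so $U^*$ forces
that $\dot C$ meets the interval $(\zeta,\delta)$. Thus $U^*$ forces that $\delta$ is a limit
point of $\dot C$. \done{Lemma \ref{stationary}}

This completes the proof of Theorem \ref{main}.

\section{Open questions.}

The forcing $\PP$ adds the same kind of iteration as the forcings of \cite{AS} and \cite{KV}, but
we do not know how it is related to them. Is it forcing equivalent to some version of either?

Lietz \cite{Lietz} modifies the forcing of \cite{AS} so that it has the preservation properties
required by other variations of $\Pmax$. In Lemma \ref{stationary}, a single Suslin set expresses
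the demand that $\delta$ be a limit point of $\dot C$. Can the additional demands in \cite{Lietz}
be expressed in the same way, so that side conditions become unnecessary there as well?

\end{document}
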